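\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\title{\textbf{NUCLEON TO PION TRANSITION DISTRIBUTION AMPLITUDES FROM LIGHT-CONE WAVE FUNCTIONS IN THE WHOLE SUPPORT DOMAIN}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the eight leading-twist nucleon to pion transition distribution amplitudes through light-cone wave functions in all seven regions of their support, in a form that obeys the polynomiality condition exactly. The construction holds for a dense family of wave functions with any finite number of Fock components, and for valence wave functions with a bound-state pole. Under a stated condition at small skewness it is unique up to six $D$-terms, which contain the covariant meson-cloud contribution. Analytical results are given for a Gaussian quark model.
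\end{abstract}

\section{Introduction}

Backward meson electroproduction and related annihilation processes probe the matrix element of three quark fields between a nucleon and a meson. It is parameterized by Transition Distribution Amplitudes (TDAs) \cite{first,review}. Their support consists of a central (ERBL) triangle, where the three momentum fractions are positive, and six outer (DGLAP) regions, where one or two are negative. Lorentz invariance ties the seven regions together, because the Mellin moments must be polynomials in the skewness \cite{sym}.

Pincetti, Pasquini and Boffi gave the first representation of the nucleon to pion TDAs in terms of Light-Cone Wave Functions (LCWFs) \cite{source,PPB}. It rests on the meson cloud of the nucleon, covers the central triangle only, and does not impose polynomiality. Pasquini and Schiavi later computed photon to nucleon TDAs from valence LCWFs in three outer regions \cite{PS}. The models that cover the whole domain and respect polynomiality start instead from an ansatz for a spectral density \cite{spectral,consistent,advanced}, with no link to the LCWFs. A recent study of the evolution over the whole domain uses a toy input \cite{evolution}.

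For Generalized Parton Distributions (GPDs) the corresponding gap is closed by the covariant extension, in which a double distribution is recovered from the overlap of LCWFs. The idea is due to Hwang and M\"uller \cite{HM}. Chouika \textit{et al.} formulated it as an incomplete Radon inversion and analysed its $D$-term ambiguity \cite{Chouika,Chouika2}. M\"uller derived inversion formulas for a scalar hadron under analyticity assumptions \cite{Muller}. To our knowledge no such construction exists for a three-quark operator.

In this article we provide it, with full spin dependence and physical hadron masses. The main result is Eq.~(\ref{main}). It gives all eight TDAs in all seven regions, equals the LCWF overlap in the outer regions, and has polynomial moments of the required degree. We prove that it exists for two explicit families of LCWFs, and we determine all other solutions with power-bounded behaviour at small skewness. The key observation is that every outer region is swept out by lines through a vertex of the central triangle. The problem then splits into independent two-variable equations, which can be solved exactly.

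Section 2 derives the overlap representation and its form for the two families. Section 3 gives the TDAs in the whole domain, discusses uniqueness and the meson cloud, and works out a quark model.

\section{TDAs as overlaps of LCWFs}

\subsection{Definitions and properties}

We work at a fixed scale in the gauge $A^+=0$ and, as usual in the overlap formalism, disregard zero modes. The nucleon has momentum $p$, with $p^2=M^2$ and $\bm p_\perp=0$. The pion has momentum $p_\pi=p+\Delta$. The usual variables $x_i$ and $\xi$ are traded for
\[
X_i=\frac{x_i}{1+\xi},\qquad r=\frac{p_\pi^+}{p^+}=\frac{1-\xi}{1+\xi},\qquad \zeta=1-r=X_1+X_2+X_3 ,
\]
with $0<r<1$. We write $\Delta_{R,L}=\Delta_x\pm i\Delta_y$. The mass-shell conditions give
\begin{equation}\label{kin}
\bm\Delta_\perp^2=2r\,p\cdot p_\pi-r^2M^2-m_\pi^2,\qquad 2p\cdot p_\pi=M^2+m_\pi^2-\Delta^2 .
\end{equation}
The physical region $\bm\Delta_\perp^2\ge0$ requires $p\cdot p_\pi\ge Mm_\pi$. For $\Delta^2\le0$ it contains all sufficiently small $\zeta>0$.

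We normalize the quark operators by $\{b,b^\dagger\}=16\pi^3\delta(k^+-k'^+)\delta^{(2)}(\bm k-\bm k')$. At zero transverse position, the good component of the field with helicity $\lambda$ has Fourier modes $Q_\lambda(k^+)$. For $k^+>0$ one has $Q_\lambda=\int\dd^2\bm k\,b_\lambda(k^+,\bm k)/16\pi^3$, and for $k^+<0$ the operator $b_\lambda(k^+,\bm k)$ is replaced by $d^\dagger_{-\lambda}(-k^+,\bm k)$. For any choice of flavours the helicity amplitudes are defined by
\begin{equation}\label{def}
\langle\pi|\,\epsilon^{c_1c_2c_3}Q^{c_1}_{\lambda_1}(X_1p^+)Q^{c_2}_{\lambda_2}(X_2p^+)Q^{c_3}_{\lambda_3}(X_3p^+)\,|N,\Lambda\rangle
=\frac{\delta(\sum_iX_i-\zeta)}{(p^+)^{3/2}}\,\cM^\Lambda_{\lambda_1\lambda_2\lambda_3}.
\end{equation}
By parity we may take $h=\sum_i\lambda_i$ equal to $1/2$ (three orderings) or $3/2$. This leaves eight amplitudes, which are invertible linear combinations of the eight TDAs of Ref.~\cite{source}; see Refs.~\cite{PPB,evolution}. We set $\nu=3/2-h$ and write
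\begin{equation}\label{AB}
\cM^\up=\Big(\frac{\Delta_L}{M}\Big)^{1-\nu}(\cA+r\cB),\qquad
\cM^\dn=\Big(\frac{\Delta_L}{M}\Big)^{2-\nu}\cB .
\end{equation}
Below, $H$ stands for any of the eight functions $\cA$, $\cB$. Six have $\nu=1$ and two have $\nu=0$. At fixed $\Delta^2$ the polynomiality condition is
\begin{equation}\label{poly}
\int\dd X_1\dd X_2\,X_1^{l_1}X_2^{l_2}X_3^{l_3}\,H=\text{polynomial in $r$ of degree}\le N+\nu,\qquad N=l_1+l_2+l_3 .
\end{equation}

Let us check that this is the condition of Ref.~\cite{sym}, Eqs.~(10) and (20). There, with $P=(p+p_\pi)/2$, the first two Dirac indices are carried by $\slashed PC$, $\slashed P\gamma^5C$, $\sigma_{P\mu}C$ or $\sigma_{P\Delta}C$. The third is carried by $\slashed PU$ or $\slashed\Delta U$, where $U$ is the nucleon spinor, with $\gamma^5$ or $\gamma^\mu$ inserted as needed. The moments of order $N$ have degree at most $N+1$ in $\xi$ for the first three structures, and at most $N$ for the last.

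On good components the first three structures are constant multiples of $P^+$. The last is a constant multiple of $p^+\Delta_L$ for $\lambda_1=\lambda_2=\,\up$. The two spinors are independent constant combinations of $U$ and $\slashed p_\pi U/M$. The good components of these, written as rows in $\Lambda=(\up,\dn)$ and divided by $\sqrt{p^+}$, are
\[
S_\up=(1,0),\quad S_\dn=(0,1),\qquad S'_\up=(r,\Delta_L/M),\quad S'_\dn=(-\Delta_R/M,r).
\]
Equation (\ref{AB}) is the expansion in $S_\up$ and $S'_\up$. Moreover, $(P^+)^k$ times a polynomial of degree $\le k$ in $\xi$ is $(p^+)^k$ times a polynomial of degree $\le k$ in $r$. The only further term is the contribution of $\sigma_{P\Delta}C$ to the ordering $\up\up\dn$, where
\[
\frac{\Delta_L}{M}S_\dn=S'_\up-rS_\up,\qquad
\frac{\Delta_L}{M}S'_\dn=rS'_\up-\Big(r^2+\frac{\bm\Delta_\perp^2}{M^2}\Big)S_\up .
\]
By Eq.~(\ref{kin}) these coefficients are linear in $r$, so they raise the degree from $N$ to at most $N+1$. The change of basis is triangular, and the two conditions are therefore equivalent.

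\subsection{LCWF representation in the outer regions}

Let $\bar n=1$ or $2$ be the number of negative fractions in an outer region $R$. The partons not touched by the operator carry the fraction $y=1-\sum_{X_i>0}X_i$ of the nucleon momentum and $y'=y/r$ of the pion momentum. Up to a permutation of the quarks we use the coordinates
\begin{equation}\label{coord}
\begin{aligned}
\bar n=1:&\quad X=\big(z(1-y),\ \bar z(1-y),\ y-r\big), &\quad J&=1-y,\\
\bar n=2:&\quad X=\big(z(y-r),\ \bar z(y-r),\ 1-y\big), &\quad J&=r-y,
\end{aligned}
\end{equation}
where $0<z<1$, $\bar z=1-z$ and $\dd X_1\dd X_2=|J|\,\dd z\,\dd y$. The range $0<y<r$ is the region $R$. \emph{In both cases the range $r<y<1$ covers the central triangle exactly once.}

The $n$-parton LCWF of a hadron with momentum $K$ is defined through the parton annihilators $a_i$ by
\[
\langle0|a_1\cdots a_n|K\rangle=16\pi^3\,\delta\Big(K^+-\sum k_i^+\Big)\,\delta^{(2)}\Big(\bm K_\perp-\sum\bm k_i\Big)\,(K^+)^{1-n/2}\,\psi ,
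\]
where $\psi$ depends on momentum fractions and intrinsic transverse momenta. We denote by $\hat\psi$ its integral over the transverse momenta of the active partons, with measure $16\pi^3\delta^{(2)}(\sum_{\rm all}\bm k)\prod_{\rm active}\dd^2\bm k_i/16\pi^3$.

We proceed as for GPDs \cite{overlap}. In Eq.~(\ref{def}) we move the $d^\dagger$ to the left of the $b$ and insert between them a complete set of states of $S$ spectators. The nucleon then has $S+3-\bar n$ partons and the pion has $S+\bar n$. Spectator $j$ has fraction $\eta_jy$ and transverse momentum $\bm s_j$ in the nucleon, with $\sum_j\eta_j=1$. In the pion it has fraction $\eta_jy'$ and transverse momentum $\bm s_j-\eta_j\bm q$, where $\bm q=y'\bm\Delta_\perp$. The pion normalization gives $r^{1-(S+\bar n)/2}$, and the longitudinal integration gives $y^{S-1}[\dd\eta]$ with $[\dd\eta]=\delta(1-\sum\eta_j)\prod\dd\eta_j$. Hence
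\begin{equation}\label{overlap}
\cM^\Lambda=\pm\, r^{\frac{1-\bar n}{2}}\sum_{S\ge1}\frac{(yy')^{\frac{S-1}{2}}}{S!}\sum\epsilon^{c_1c_2c_3}\int[\dd\eta]\prod_{j=1}^S\frac{\dd^2\bm s_j}{16\pi^3}\;
\hat\psi^\Lambda_N(\eta_jy,\bm s_j)\,\hat\psi_\pi^*(\eta_jy',\bm s_j-\eta_j\bm q).
\end{equation}
The active quarks have fractions $X_i>0$ in the nucleon, and the active antiquarks have fractions $-X_i/r$ in the pion. The inner sum runs over colours and spectator labels, and the sign comes from reordering the fermions. The three-quark nucleon and the $q\bar q$ pion already contribute, with $\bar n=S=1$.

Equation (\ref{overlap}) is a scalar product, so it carries the positivity constraints. For instance, for $\bar n=1$ the Cauchy--Schwarz inequality gives $|\cM^\Lambda|^2\le\frac12\bar q_\pi(1-y')\,\mathcal N$. Here $\bar q_\pi$ is the antiquark density of the pion, and $\mathcal N$ is the squared norm of $\epsilon^{c_1c_2c_3}\hat\psi_N^\Lambda$ in the spectator measure with weight $y^{S-1}/S!$.

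Symmetry under rotations about the longitudinal axis gives $\cM^\Lambda=(q_L/M)^{h-\Lambda}G^\Lambda$, where $G^\Lambda$ depends on $z$, $y$, $y'$ and
\begin{equation}\label{q2}
\bm q^2=2yy'\,p\cdot p_\pi-y^2M^2-y'^2m_\pi^2 .
\end{equation}
Comparison with Eq.~(\ref{AB}) yields $\cA=y'^{1-\nu}(G^\up-yG^\dn)$ and $\cB=y'^{2-\nu}G^\dn$. The quantity needed below is
\begin{equation}\label{Omega}
\Omega_R(z;y,y')=y\,J^{1-\nu}H\big|_R .
\end{equation}
It is a combination of $G^\up$ and $G^\dn$ whose coefficients are polynomials in $y$ and $y'$. This also holds for $\bar n=2$, $\nu=0$, where $J=y(1-y')/y'$ and the factor $1/y'$ cancels.

\subsection{Two families of wave functions}

Let $\cT$ be the triangle $a,b\ge0$, $a+b\le1$, and let $E_a=a\partial_a$, $E_b=b\partial_b$. We call $\Omega$ \emph{admissible} if it is a finite sum of terms
\begin{equation}\label{class}
y^\alpha y'^\beta\int_0^1\dd t\;t^{g-1}(1-t)^{g'-1}\,F\big(z;\,ty,\,(1-t)y'\big),\qquad\alpha,\beta,g,g'>0 .
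\end{equation}
Here $F(z;a,b)$ is smooth on $\cT$ for each $z$, and every $E_a^iE_b^jF$ is bounded uniformly in $z$. Admissibility is preserved under multiplication by polynomials in $z$, $y$ and $y'$, so it is enough to verify it for $G^\Lambda$. We do so for two families, both with arbitrary orbital angular momentum content.

\paragraph{Oscillator family.}
Each hadron has finitely many Fock components, gluons included, of the form
\begin{equation}\label{osc}
\psi=x_1\cdots x_n\;\mathcal P(x_i,\bm k_i)\,\exp\Big(-\sum_i\bm k_i^2/2w^2\Big),
\end{equation}
with $\mathcal P$ a polynomial and $w$ a constant. These functions are dense in Fock space, by the Weierstrass theorem and the completeness of the Hermite functions. The family is stable under projection on the required permutation, colour, isospin and helicity quantum numbers.

Each $\hat\psi$ is a polynomial times a Gaussian in the $\bm s_j$. The transverse integral in Eq.~(\ref{overlap}) is thus a polynomial in $z$, $y$, $y'$, $\eta$ and $\bm q$, times $\exp[-c(\eta)\bm q^2]$ with $c$ a quadratic form. The $\eta_j$ range over a compact set, and $\bm q^2$ is the polynomial (\ref{q2}). The contribution of each $S$ to $G^\Lambda$ is therefore
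\begin{equation}\label{series}
\sum_{i,j\ge0}c_{ij}(z)\,y^{\alpha+i}y'^{\beta+j},\qquad \alpha=\frac{3S-\bar n}{2}>0,\quad\beta=\frac{3S+\bar n}{2}-1>0,
\end{equation}
where the power series is entire in $y$ and $y'$, uniformly in $z$. This has the form (\ref{class}) with $g=\alpha$, $g'=\beta$ and
\[
F=\sum_{i,j}\frac{c_{ij}(z)\,a^ib^j}{\mathrm B(\alpha+i,\beta+j)} .
\]
Restricting the Euler integral to $[1/4,3/4]$ shows that $1/\mathrm B(\alpha+i,\beta+j)\le C\,4^{i+j}$. Hence $F$ is entire as well, and $\Omega_R$ is admissible.

\paragraph{Pole family.}
Here we keep the valence states, with quark mass $m$ and free invariant mass $M_0$:
\begin{equation}\label{pole}
\psi_N=\frac{\mathcal P(x_i,\bm k_i)}{(M_0^2-M^2)^\gamma},\qquad
\psi_\pi=\frac{\mathcal P'(x_i,\bm k_i)}{(M_0^2-m_\pi^2)^{\gamma'}},\qquad M<3m,\quad m_\pi<2m .
\end{equation}
The polynomials have degrees $d$ and $d'$ in the transverse momenta. The integers $\gamma>2+d/2$ and $\gamma'>1+d'/2$ are large enough for the Distribution Amplitudes (DAs) to exist. Only the regions with $\bar n=1$ are populated.

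Write the momenta of the active quarks as $\bm\ell-z\bm s$ and $-\bm\ell-\bar z\bm s$, and put $\mu^2=m^2/(z\bar z)\ge4m^2$. Then
\begin{align*}
y(1-y)(M_0^2-M^2)&=\bm s^2+\frac{y\bm\ell^2}{z\bar z}+m^2+y(\mu^2-m^2-M^2)+y^2M^2,\\
y'(1-y')(M_0^2-m_\pi^2)&=(\bm s-\bm q)^2+m^2-y'm_\pi^2+y'^2m_\pi^2 .
\end{align*}
We combine these with Feynman weights $t$ and $1-t$, and set $a=ty$, $b=(1-t)y'$. By Eq.~(\ref{q2}) the combined denominator is $[\bm s-(1-t)\bm q]^2+a\bm\ell^2/(z\bar z)+W$, where
\[
W=m^2+a(\mu^2-m^2-M^2)-b\,m_\pi^2+(ap+bp_\pi)^2
\]
depends on $t$, $y$ and $y'$ only through $a$ and $b$. A numerator $(\bm\ell^2)^j$, with $j\le d/2$, produces the factor $(z\bar z/a)^{j+1}$ on integration over $\bm\ell$. After the integration over $\bm s$, $G^\Lambda$ is a finite sum of terms
\[
y^{\gamma-j-1}y'^{\gamma'}\int_0^1\dd t\;t^{\gamma-j-2}(1-t)^{\gamma'-1}\,W^{-e}\times\text{polynomial}(t,z,y,y'),\qquad e>0 .
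\]
Since $p\cdot p_\pi\ge Mm_\pi$, we have
\[
W\ge(aM+bm_\pi-m)^2+a\big[\mu^2-(M-m)^2\big]+b\,m_\pi(2m-m_\pi).
\]
The stability conditions in Eq.~(\ref{pole}) make the right-hand side positive on $\cT$, uniformly in $z$. They also make $a\mu^2/W$ bounded. Thus $F=W^{-e}$ is smooth and its Euler derivatives are bounded uniformly in $z$, so $\Omega_R$ is admissible.

\section{Nucleon to pion TDAs in the whole domain}

\subsection{Spectral densities}

For each outer region we look for a density $f_R(z;a,b)$ on $\cT$, independent of $r$, whose projection
\begin{equation}\label{rho}
\rho_R(z,y,r)=\int_\cT\dd a\,\dd b\;f_R(z;a,b)\,\delta(y-a-br)
\end{equation}
equals $\Omega_R/y$ for $y<r$. With $b=(1-t)y'$ this requirement becomes
\begin{equation}\label{inteq}
yy'\int_0^1\dd t\;f_R\big(z;ty,(1-t)y'\big)=\Omega_R(z;y,y').
\end{equation}

We solve it with Erd\'elyi--Kober operators. For $E=E_a$, $E_b$ or $E_a+E_b$, and for $c,c'>0$, define
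\begin{equation}\label{EK}
\frac{\Gamma(E+c)}{\Gamma(E+c')}=\frac{(E+c')(E+c'+1)\cdots(E+c'+k-1)}{\Gamma(c'+k-c)}\int_0^1\dd\tau\;\tau^{c-1}(1-\tau)^{c'+k-c-1}\,\tau^E ,
\end{equation}
where $k\ge0$ is an integer larger than $c-c'$. The operator $\tau^E$ rescales $a$, $b$ or both by $\tau$, so the argument stays in $\cT$. On monomials the right-hand side reproduces the ratio of Gamma functions. To the term (\ref{class}) we assign
\begin{equation}\label{f}
f=a^{\alpha-1}b^{\beta-1}\;\frac{\Gamma(E_a+g)}{\Gamma(E_a+\alpha)}\;\frac{\Gamma(E_b+g')}{\Gamma(E_b+\beta)}\;\frac{\Gamma(E_a+E_b+\alpha+\beta)}{\Gamma(E_a+E_b+g+g')}\;F ,
\end{equation}
and $f_R$ is the sum of these contributions.

For $F=a^ib^j$ this gives $f=a^{\alpha+i-1}b^{\beta+j-1}\,\mathrm B(g+i,g'+j)/\mathrm B(\alpha+i,\beta+j)$. Both sides of Eq.~(\ref{inteq}) then equal $y^{\alpha+i}y'^{\beta+j}\,\mathrm B(g+i,g'+j)$, so the equation holds for polynomial $F$. At fixed $z$ both sides are continuous in $F$ in the $C^l(\cT)$ norm for some finite $l$, and polynomials are dense in that norm. Equation (\ref{inteq}) therefore holds for every admissible $\Omega_R$.

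Only Euler derivatives of $F$ occur in Eq.~(\ref{f}). Hence $|f|\le C\,a^{\alpha-1}b^{\beta-1}$ uniformly in $z$, and $f_R$ is integrable.

\subsection{Covariant LCWF representation}

We can now write the TDAs in the whole domain:
\begin{equation}\label{main}
\boxed{\;H(X,r,\Delta^2)=\sum_{R}\frac{J^\nu}{|J|}\int_\cT\dd a\,\dd b\;f_R(z;a,b)\,\delta(y-a-br)\;}
\end{equation}
The sum runs over the six outer regions. Each term is written in its own coordinates (\ref{coord}) and is supported on $R$ and on the central triangle. For $\nu=0$ this is a spectral representation of the kind introduced in Ref.~\cite{spectral}, with a density now computed from the LCWFs. For $\nu=1$ the extra factor $J$ plays the role of the factor $1-x$ in Pobylitsa's representation of GPDs \cite{Pobylitsa}.

In an outer region only one term contributes, and $J>0$. By Eqs.~(\ref{Omega}) and (\ref{inteq}) it equals the overlap (\ref{overlap}). In the central triangle all six terms contribute, with
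\begin{equation}\label{central}
\rho_R=\int_0^{u}\dd b\;f_R(z;y-br,b),\qquad u=\frac{1-y}{\zeta}.
\end{equation}

In the moments the Jacobian cancels the factor $1/|J|$, leaving
\begin{equation}\label{moments}
\int\dd X_1\dd X_2\,X_1^{l_1}X_2^{l_2}X_3^{l_3}H=\sum_R\int_0^1\dd z\int_\cT\dd a\,\dd b\;f_R\,\Big[J^\nu X_1^{l_1}X_2^{l_2}X_3^{l_3}\Big]_{y=a+br}.
\end{equation}
At $y=a+br$ the quantities $J$ and $X_i$ are linear in $r$. This proves Eq.~(\ref{poly}).

Finally, let $\|H\|_c$ be the integral of $|H|$ over the central triangle. There $|J|\le\zeta$ and $a+b\ge y>1-\zeta$, so
\begin{equation}\label{regular}
\|H\|_c\le\zeta^\nu\sum_R\int_0^1\dd z\int_{\cT,\;a+b>1-\zeta}\dd a\,\dd b\;|f_R|=o(\zeta^\nu)\qquad(\zeta\to0).
\end{equation}
We call a TDA with $\|H\|_c=o(\zeta^\nu)$ \emph{regular}. We have obtained the following result.

\medskip\noindent
\emph{For all LCWFs of the families (\ref{osc}) and (\ref{pole}), and throughout the physical region, Eqs.~(\ref{f}) and (\ref{main}) define eight regular TDAs. They equal the LCWF overlap in the six outer regions and satisfy polynomiality for all moments.}

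\subsection{Uniqueness and the meson cloud}

The argument of this subsection holds for arbitrary LCWFs. Fix $\Delta^2\le0$. Let $H$ and $H'$ be integrable, obey Eq.~(\ref{poly}) and agree in the outer regions. Suppose that $\|H\|_c$ and $\|H'\|_c$ are $o(\zeta^{-K})$ for an integer $K\ge-\nu$.

Write $H'-H=\zeta^{-2}D(v,\zeta)$, where $v=X/\zeta$ lies in the unit simplex. By Eq.~(\ref{poly}), a moment of $D$ of order $N$ in $v$ is a combination of the powers $\zeta^j$ with $-N\le j\le\nu$. It is also $o(\zeta^{-K})$, so only the powers $1-K\le j\le\nu$ occur. This range does not depend on $N$. Interpolating $D$ at $K+\nu$ physical values of $\zeta$ therefore gives integrable functions $D_j(v)$ such that all moments of $D-\sum_j\zeta^jD_j$ vanish. By the Weierstrass theorem this difference is zero almost everywhere, and
\begin{equation}\label{ambiguity}
H'-H=\sum_{j=1-K}^{\nu}\zeta^{j-2}D_j(X/\zeta,\Delta^2).
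\end{equation}

For $K=-\nu$ the sum is empty. For $K=0$ it is empty if $\nu=0$, and consists of the single term $\zeta^{-1}D_1$ if $\nu=1$. Conversely, that term obeys Eq.~(\ref{poly}) for any $D_1$, since its moments are proportional to $\zeta^{N+1}$. It is the analogue of the $D$-term of GPDs \cite{PW,sym}. This proves the second result.

\medskip\noindent
\emph{For $\Delta^2\le0$ the outer regions have at most one regular completion that satisfies polynomiality. If one only requires $\|H\|_c\to0$ as $\xi\to0$, the general solution for the two families is Eq.~(\ref{main}) plus a term $\zeta^{-1}D_1(X/\zeta,\Delta^2)$ in each of the six amplitudes with $h=1/2$. The two amplitudes with $h=3/2$ are then fixed completely.}
\medskip

Uniqueness shows that Eq.~(\ref{main}) does not depend on how $\Omega_R$ is split into terms (\ref{class}). It also shows that Eq.~(\ref{main}) respects the isospin and permutation relations. Indeed, these are linear relations with constant coefficients among amplitudes of equal $\nu$. Each such combination vanishes in the outer regions, is regular and obeys Eq.~(\ref{poly}), so it vanishes everywhere. Both statements extend to $\Delta^2>0$, because Eq.~(\ref{f}) is analytic in $\Delta^2$ for the two families.

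For any regular TDA the central part of a moment is $o(\zeta^{N+\nu})$. The full moment is therefore the Taylor polynomial of degree $N+\nu$, at $\zeta=0$, of its outer part. This is the three-quark counterpart of a relation for GPDs in Ref.~\cite{Muller}.

We can now locate the result of Ref.~\cite{source} within the general solution. It is a splitting function times a rescaled nucleon DA $\varphi(X/\zeta)$, and it vanishes in the outer regions. Its covariant version is nucleon exchange \cite{sym}. Since $(M-\slashed\Delta)\gamma^5U=\gamma^5\slashed p_\pi U$, that exchange gives
\begin{equation}\label{cloud}
\cA=0,\qquad\cB\propto\frac{g_{\pi NN}}{M^2-\Delta^2}\,\frac{\varphi(X/\zeta)}{\zeta}\qquad(h=1/2),
\end{equation}
which is one of the $D$-terms. It can be added to Eq.~(\ref{main}) without changing the overlap or spoiling polynomiality.

A vertex form factor depending on $\Delta^2$ may be included in Eq.~(\ref{cloud}). A cut-off $G$ in the invariant mass $M_{\pi N}^2=M^2+(M^2-\Delta^2)/\zeta$ may not. The lowest moment would be proportional to $\zeta G$, and Eq.~(\ref{poly}) would force $G$ to be linear in $M^2_{\pi N}$.

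The $D$-terms of the three amplitudes $\cA$ with $h=1/2$ remain free. At the soft-pion point $m_\pi=0$, $r=0$, $\Delta^2=M^2$, the central triangle is the whole support. These $D$-terms can then be chosen to reproduce the soft-pion theorem of Ref.~\cite{sym}, as was done for the pion GPD in Ref.~\cite{Chouika2}.

\subsection{Analytical results}

For the oscillator family the central region reduces to a single integral:
\begin{equation}\label{single}
\rho_R=\int_{-\infty}^{\infty}\frac{\dd\omega}{2\pi}\;\frac{1}{\zeta-i\omega y}\;
\Omega_R\Big(z;\ \frac{1}{1+i\omega u},\ \frac{1}{1-i\omega(1-u)}\Big).
\end{equation}
This corresponds to the duality map of Ref.~\cite{Muller}. Both arguments of $\Omega_R$ lie in the unit disc, where the series (\ref{series}) converges uniformly, so it suffices to prove it for $\Omega_R=y^\alpha y'^\beta$.

Insert $(1+i\omega u)^{-\alpha}=\int_0^\infty\dd\lambda\,\lambda^{\alpha-1}e^{-\lambda(1+i\omega u)}/\Gamma(\alpha)$, and likewise for the second argument. The integral over $\omega$ leaves
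\[
\frac{1}{y\,\Gamma(\alpha)\Gamma(\beta)}\int_0^\infty\dd\lambda\,\dd\lambda'\;\lambda^{\alpha-1}\lambda'^{\beta-1}\,e^{-(\lambda+r\lambda')/y}\;\theta\big(u\lambda-(1-u)\lambda'\big).
\]
The substitution $\lambda=\tau(y-br)$, $\lambda'=\tau b$ turns this into Eq.~(\ref{central}) with $f=a^{\alpha-1}b^{\beta-1}/\mathrm B(\alpha,\beta)$, as required.

As an example we take the transition $p\to\pi^0$, the operator $uud$, and $S$-wave valence states
\[
\psi_N=\tfrac16\epsilon^{c_1c_2c_3}\varphi(x)\,\chi_N,\qquad
\psi_\pi=\tfrac1{12}f_\pi\,\delta^{cc'}\,2\lambda\,\tau^3\,\varphi_\pi(x)\,\chi_\pi .
\]
Here $\varphi$ is the vacuum analogue of $\cM^\up$ in Eq.~(\ref{def}), proportional to $V\mp A$ or $T$ according to the helicities. The pion DA $\varphi_\pi$ has unit integral, and $f_\pi\simeq93$~MeV. Both DAs are polynomials vanishing at the boundaries. The Gaussians are normalized so that $\hat\chi=(16\pi^2/\sigma_{N,\pi}^2)\exp(-\bm s^2/\sigma_{N,\pi}^2)$.

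Only the three amplitudes $\cA$ with $h=1/2$ survive. They correspond to the TDAs $V_1$, $A_1$ and $T_1$ plotted in Ref.~\cite{source}. With $\sigma^2=\sigma_N^2+\sigma_\pi^2$, and up to the phase of the pion state, Eq.~(\ref{overlap}) gives
\begin{equation}\label{model}
\cA=\frac{4\pi^2f_\pi}{3\sigma^2}\sum_{i=1}^3e_i\,\rho_i,\qquad
\Omega_3=y\;\varphi\big(z(1-y),\bar z(1-y),y\big)\,\varphi_\pi(y')\;e^{-\bm q^2/\sigma^2}.
\end{equation}
In $\Omega_1$ and $\Omega_2$ the fraction $y$ occupies the first and the second argument of $\varphi$. The signs $e_i=2\lambda_i\tau^3_i$ are $(+,-,-)$, $(-,+,-)$ and $(+,+,+)$ for $\up\dn\up$, $\dn\up\up$ and $\up\up\dn$. In the region $X_i<0$ one has $\rho_i=\Omega_i/y$. In the central triangle $\rho_i$ is given by Eq.~(\ref{single}), with $\bm q^2$ taken from Eq.~(\ref{q2}). The TDAs of this model thus follow in the whole domain from the two DAs and one transverse width.

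The leading term in $\bm q^2/\sigma^2$ is elementary. Take $\varphi=120X_1X_2X_3$ and $\varphi_\pi=6y'(1-y')$, and put $\Pi(y)=y^2(1-y)^2$. Then $f_3=720z\bar z\,[\Pi'(a)-b\,(a\Pi(a))'']$ and, with $v_3=X_3/\zeta$,
\begin{equation}\label{elementary}
\rho_3=\frac{720\,z\bar z}{r^2}\times
\begin{cases}
(r-y)\,\Pi(y), & y<r,\\[2pt]
v_3\big\{r(1-v_3)\,\Pi'(v_3)-\zeta\,[\Pi(y)-\Pi(v_3)]\big\}, & y>r .
\end{cases}
\end{equation}
The outer region contributes $10r^2-18r^3+12r^4-\frac{20}{7}r^5$ to the lowest moment of $\rho_3$, so the overlap alone violates Eq.~(\ref{poly}). Adding the central triangle gives $(10-2r)/7$, which is linear as it must be. Table~\ref{tab} shows how the moment is shared between the two regions.

\begin{table}[ht]
\centering
\caption{Exact contributions to $\int\dd X_1\dd X_2\,\rho_3$ from Eq.~(\ref{elementary}).}\label{tab}
\medskip
\begin{tabular}{ccccc}
\hline\hline
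$\xi$ & $r$ & outer & central & total\\
\hline
$0$ & $1$ & $8/7$ & $0$ & $8/7$\\
$1/3$ & $1/2$ & $51/56$ & $3/8$ & $9/7$\\
$1$ & $0$ & $0$ & $10/7$ & $10/7$\\
\hline\hline
\end{tabular}
\end{table}

Three limits of these results should be kept in mind. First, the behaviour of $\|H\|_c$ at small $\xi$ is an assumption, and faster growth admits the further terms of Eq.~(\ref{ambiguity}). Second, the oscillator family is dense, but we do not claim that the central region depends continuously on the LCWFs in the Fock-space norm. Third, the Melosh-rotated wave function used in Ref.~\cite{source} belongs to neither family. The uniqueness result applies to it, while the existence of its completion remains open.

\end{document}
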